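\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Contractions with Separated Eigenvalues:\\ Optimal Bounds and the Role of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n(\delta)$ be the best constant in the inequality $\|f(A)\|\le M_n(\delta)\max_{\sigma(A)}|f|$ for $n\times n$ contractions whose eigenvalues have separation constant at least $\delta$. We show that, for every $0<\delta<1$, this constant lies below $M_*(\delta)=\min_{t>0}(1+1/t)\delta^{-1-2t}$ by an amount comparable to $(\log n)^{-4/3}$. We also remove the assumption that the eigenvalues are distinct. For any Jordan structure and any grouping of the eigenvalues into $\delta$-separated clusters, a contraction has a block diagonalization with condition number at most $M_*(\delta)$, and this bound is optimal.
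\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $A$ be an $n\times n$ matrix and $f$ a polynomial. If $A$ is normal, then $\|f(A)\|$ is the maximum of $|f|$ on the spectrum $\sigma(A)$. For other matrices, one usually needs a larger set. Von Neumann's inequality uses the unit disk $\D$ when $\|A\|\le1$, and Crouzeix's conjecture uses the numerical range $W(A)$:
\begin{equation}\label{eq:cc}
\|f(A)\|\le 2\max_{z\in W(A)}|f(z)|.
\end{equation}
The conjecture was proved in 2026 by Lorist and Schwenninger \cite{LS} and, independently, by Jin (see the account in \cite{LS}).

Bickel, Gorkin, Greenbaum, Ransford, Schwenninger and Wegert \cite{B} showed that the spectrum itself suffices for a contraction with well-separated eigenvalues. The \emph{pseudohyperbolic distance} and the \emph{separation constant} of a set $Z=\{z_1,\dots,z_n\}\subset\D$ are
\[
\rho(z,w)=\left|\frac{z-w}{1-\overline wz}\right|,\qquad \delta_Z=\min_j\prod_{k\ne j}\rho(z_j,z_k).
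\]
For $0<\delta<1$, let $M_n(\delta)$ be the least constant such that
\begin{equation}\label{eq:Mn}
\|f(A)\|\le M_n(\delta)\max_{z\in\sigma(A)}|f(z)|\quad\text{for all }f\in H^\infty,
\end{equation}
whenever $A$ is an $n\times n$ contraction with $n$ distinct eigenvalues in $\D$ and $\delta_{\sigma(A)}\ge\delta$. Then \cite[Theorem 2.2]{B} states that
\[
M_n(\delta)\le M(\delta):=\Big(1/\delta+\sqrt{1/\delta^2-1}\Big)^2,
\]
and the same paper gives $M_n(\delta)\le n/\delta$.

The constant $M(\delta)$ is Earl's bound \cite{E} in Carleson's interpolation theorem, and any other bound in that theorem can take its place. For small $\delta$, a better one is $2e\delta^{-1}(1+2\log\delta^{-1})$, due to Havin; see \cite{K,NOS,PTW}. Wulan and Xu \cite{WX} recently replaced $2e$ by $e$. To our knowledge, the smaller of their bound and Earl's is the best dimension-free estimate in the literature. These results leave open the true size of $M_n(\delta)$. They also do not apply to matrices with Jordan blocks, and they become weak as soon as two eigenvalues are close.

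\subsection{Main Results}

Our results are expressed in terms of
\begin{equation}\label{eq:Mstar}
M_*(\delta):=\min_{t>0}\Big(1+\frac1t\Big)\delta^{-1-2t}.
\end{equation}
This is strictly smaller than both of the bounds above for every $0<\delta<1$; see Remark~\ref{rem:compare}.

The main result is Theorem~\ref{thm:main}, which determines the effect of the dimension. For each $0<\delta<1$, there are constants $c,C>0$, depending only on $\delta$, such that
\begin{equation}\label{eq:main}
M_*(\delta)-\frac{C}{(\log n)^{4/3}}\ \le\ M_n(\delta)\ \le\ M_*(\delta)-\frac{c}{(\log n)^{4/3}}\qquad(n\ge2).
\end{equation}
Thus the optimal dimension-free constant can be improved in every dimension, and \eqref{eq:main} gives the exact order of the improvement. The same two bounds hold for the largest value of
\[
\eta(A)=\inf\{\|X\|\,\|X^{-1}\|: X^{-1}AX\text{ is diagonal}\}
\]
over these matrices. This addresses the worst case of \cite[Question 1.1]{B}. The upper bound is proved in Section~\ref{sec:upper}. The lower bound is proved in Section~\ref{sec:lower}, using examples built in Section~\ref{sec:examples}.

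Before that, in Section~\ref{sec:clusters}, we drop the hypothesis of distinct eigenvalues. We split the spectrum into arbitrary clusters and measure only the separation $\delta$ between different clusters, counting multiplicities. If $A_1,\dots,A_N$ are the corresponding parts of $A$, then Theorem~\ref{thm:clusters} gives
\[
\|f(A)\|\le M_*(\delta)\max_j\|f(A_j)\|,
\]
whatever the number, size and Jordan structure of the parts. The products used to measure separation there are familiar from multiple interpolation; see \cite{VR} and \cite[Lecture X]{N}. For Vasyunin's necessary and sufficient condition, and its meaning for matrices, see \cite[Lecture IX]{N} and \cite{D}.

The closest earlier work is \cite{WX}. Wulan and Xu view the characteristic polynomial of a Gram matrix of Szeg\H o kernels as the partition function of a repulsive lattice gas, and apply the zero-free criterion of Dobrushin, Scott and Sokal \cite{SS}. For one-point clusters, our Theorem~\ref{thm:det} is their Lemma 3.1, and the bound $M_n\le M_*$ can be derived from that lemma by a different choice of parameters. We extend the criterion to model spaces of any finite dimension, and we analyze the underlying recursion of \cite{SS} closely enough to see the dimension from both sides. The slow passage of a recursion through a bottleneck, used in Section~\ref{sec:lower}, is modeled on de Bruijn's study of Carleman's inequality for finite sums \cite{dB}.

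We do not obtain a formula for $M_n(\delta)$, and we prove the gain in \eqref{eq:main} only for distinct eigenvalues. This leaves the following question.

\begin{question}
Does $(\log n)^{4/3}\big(M_*(\delta)-M_n(\delta)\big)$ converge as $n\to\infty$? Is there a gain of the same order for clusters?
\end{question}

Throughout, $\delta\in(0,1)$ is fixed. The letters $c,C$ and the implied constants in $O(\cdot)$ denote positive constants that depend only on $\delta$ and may change from line to line. We write
\begin{equation}\label{eq:notation}
\tau=\log\delta^{-2},\qquad s(1+s)\tau=1\ \ (s>0),\qquad r=\frac s{1+s},\qquad \Lambda=\frac{e^{s\tau}}r .
\end{equation}
The minimum in \eqref{eq:Mstar} is attained at $t=s$, so $M_*:=M_*(\delta)=\Lambda/\delta$.

\section{Contractions with Clustered Eigenvalues}\label{sec:clusters}

\subsection{Bounds via Determinants}

Let $\Theta_1,\dots,\Theta_N$ be finite Blaschke products. Let $K_j=H^2\ominus\Theta_jH^2$, let $P_j$ be the orthogonal projection onto $K_j$, and let $S_j$ be the compression of the shift to $K_j$. The eigenvalues of $S_j$ are the zeros of $\Theta_j$. If $T_\phi$ denotes multiplication by $\phi\in H^\infty$ on $H^2$, then $P_kT_\phi=\phi(S_k)P_k$. The operator $C_{jk}=\Theta_j(S_k)^*\Theta_j(S_k)$ on $K_k$ satisfies
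\begin{equation}\label{eq:detC}
0\le C_{jk}\le I,\qquad \det C_{jk}=\prod_{\Theta_j(z)=0}\ \prod_{\Theta_k(z')=0}\rho(z,z')^2,
\end{equation}
where zeros are counted with multiplicity.

\begin{theorem}\label{thm:det}
Suppose that $s_j>0$ and $w_j\ge0$ satisfy
\begin{equation}\label{eq:criterion}
w_j\prod_{k\ne j}\det\big(I+s_k(I-C_{jk})\big)\le\frac{s_j}{1+s_j}\qquad(1\le j\le N).
\end{equation}
Then $\sum_jw_jP_j\le I$.
\end{theorem}

The proof uses two identities. Write $Q>0$ if $Q$ is positive and invertible. Suppose that $Q>0$ on $H^2$ and that $Q-I$ has finite rank. Since $T_{\Theta_j}$ maps $H^2$ unitarily onto $K_j^\perp$, the Schur complement formula gives
\begin{equation}\label{eq:jacobi}
\det\big(P_jQ^{-1}|_{K_j}\big)=\frac{\det(T_{\Theta_j}^*QT_{\Theta_j})}{\det Q}.
\end{equation}
Next, let $V:H^2\to K_k$ be bounded and set $Y=VQ^{-1}V^*$. Then $Q-V^*V>0$ if and only if $\|Y\|<1$. In that case,
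\begin{equation}\label{eq:ratio}
\frac{\det(Q-V^*C_{jk}V)}{\det(Q-V^*V)}=\frac{\det(I-YC_{jk})}{\det(I-Y)}=\det\big(I+(I-Y)^{-1}Y(I-C_{jk})\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $J\subset\{1,\dots,N\}$, let $\mathcal Q_J$ be the set of operators
\[
Q=I-\sum_{k\in J}w_kT_{\phi_k}^*P_kT_{\phi_k},
\]
where the $\phi_k$ are finite Blaschke products, possibly constant. We show by induction on $|J|$ that every $Q\in\mathcal Q_J$ satisfies
\[
Q>0\qquad\text{and}\qquad w_j\|P_jQ^{-1}P_j\|\le\frac{s_j}{1+s_j}\quad\text{for }j\notin J.
\]
The theorem follows by taking all indices and all $\phi_k=1$. The case $J=\emptyset$ holds because each determinant in \eqref{eq:criterion} is at least $1$.

Let $Q\in\mathcal Q_J$ and $k\in J$. Write $Q=Q'-V^*V$, where $Q'\in\mathcal Q_{J\setminus\{k\}}$ and $V=\sqrt{w_k}\,\phi_k(S_k)P_k$. Since $\phi_k(S_k)$ is a contraction, the induction hypothesis shows that $Y=VQ'^{-1}V^*$ has norm at most $s_k/(1+s_k)$. Hence $Q>0$ and $(I-Y)^{-1}Y\le s_kI$.

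Now let $j\notin J$. Replacing $\phi_k$ by $\Theta_j\phi_k$ changes $V$ to $\Theta_j(S_k)V$, and so changes $V^*V$ to $V^*C_{jk}V$. By \eqref{eq:ratio}, this multiplies $\det Q$ by
\[
\det\big(I+(I-C_{jk})^{1/2}(I-Y)^{-1}Y(I-C_{jk})^{1/2}\big)\le\det\big(I+s_k(I-C_{jk})\big).
\]
The new operator again lies in $\mathcal Q_J$, so we can make this replacement for each $k\in J$ in turn. The final result is $T_{\Theta_j}^*QT_{\Theta_j}$. Thus \eqref{eq:jacobi} gives
\[
\det\big(P_jQ^{-1}|_{K_j}\big)\le\prod_{k\ne j}\det\big(I+s_k(I-C_{jk})\big).
\]
As $Q\le I$, all eigenvalues of $P_jQ^{-1}|_{K_j}$ are at least $1$. Its norm is therefore at most its determinant, and \eqref{eq:criterion} completes the induction.
\end{proof}

\subsection{Bounds via Condition Numbers}

Let $A$ be an $n\times n$ contraction with $\sigma(A)\subset\D$, and let $m(\lambda)$ be the multiplicity of $\lambda$ as a root of its minimal polynomial. Given a partition $\sigma(A)=\sigma_1\cup\dots\cup\sigma_N$, set
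\[
\delta_j=\prod_{\lambda\in\sigma_j}\ \prod_{\lambda'\in\sigma(A)\setminus\sigma_j}\rho(\lambda,\lambda')^{m(\lambda)m(\lambda')}.
\]
For distinct eigenvalues and one-point clusters, $\min_j\delta_j=\delta_{\sigma(A)}$. Let $E_j$ be the spectral subspace for $\sigma_j$, with the norm of $\mathbb C^n$, and let $A_j=A|_{E_j}$. Define $X$ on the orthogonal direct sum $E_1\oplus\dots\oplus E_N$ by $X(x_1,\dots,x_N)=\sum_jx_j$. Then $A=X(A_1\oplus\dots\oplus A_N)X^{-1}$.

\begin{theorem}\label{thm:clusters}
If $\delta_j\ge\delta$ for all $j$, then $\|X\|\,\|X^{-1}\|\le M_*(\delta)$. Consequently,
\[
\|f(A)\|\le M_*(\delta)\max_j\|f(A_j)\|
\]
for every scalar or matrix-valued function $f$ holomorphic near $\sigma(A)$. For no $\delta\in(0,1)$ can $M_*(\delta)$ be replaced by a smaller constant independent of $n$.
\end{theorem}

Let $\Theta_j$ be the Blaschke product with a zero of order $m(\lambda)$ at $\overline\lambda$ for each $\lambda\in\sigma_j$. We need the following form of a classical duality argument; compare \cite{N}.

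\begin{lemma}\label{lem:transfer}
If $\delta_j\ge\delta$ for all $j$, then $\|X\|\,\|X^{-1}\|\le\delta^{-1}\|\sum_jP_j\|$.
\end{lemma}

\begin{proof}
Put $\beta=\|\sum_jP_j\|$. We claim that, for $f_j\in K_j$ and $f=\sum_jf_j$,
\begin{equation}\label{eq:riesz}
\frac{\delta^2}{\beta}\sum_j\|f_j\|^2\le\|f\|^2\le\beta\sum_j\|f_j\|^2 .
\end{equation}
The upper bound holds because the adjoint of $(f_j)\mapsto\sum_jf_j$ is $g\mapsto(P_jg)$.

For the lower bound, let $\Theta=\prod_j\Theta_j$ and $B_j=\Theta/\Theta_j$. As $T_{B_j}^*$ annihilates $K_k$ for $k\ne j$, we have $T_{B_j}^*f=B_j(S_j)^*f_j\in K_j$. The contraction $B_j(S_j)$ has determinant of modulus $\delta_j$, so all its singular values are at least $\delta$. Hence $\delta\|f_j\|\le\|P_jT_{B_j}^*f\|$, and the right side is the norm of the projection of $f$ onto $B_jK_j$. The map $g\mapsto\widetilde g=\Theta\,\overline{zg}$, defined on the unit circle, is an antiunitary involution of $H^2\ominus\Theta H^2$ that carries $K_j$ onto $B_jK_j$. Therefore
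\[
\delta^2\sum_j\|f_j\|^2\le\sum_j\|P_j\widetilde f\|^2\le\beta\|f\|^2,
\]
which proves \eqref{eq:riesz}.

Now define $U:\mathbb C^n\to H^2(\mathbb C^n)$ by $(Ux)(z)=(I-A^*A)^{1/2}(I-zA)^{-1}x$. It is an isometry, since $\|Ux\|^2=\sum_{m\ge0}(\|A^mx\|^2-\|A^{m+1}x\|^2)=\|x\|^2$. If $x\in E_j$, then each coordinate of $Ux$ is a combination of the functions $z^l(1-\lambda z)^{-l-1}$ with $\lambda\in\sigma_j$ and $0\le l<m(\lambda)$, and so lies in $K_j$. Applying \eqref{eq:riesz} to each coordinate gives $\|X\|^2\le\beta$ and $\|X^{-1}\|^2\le\beta/\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
We have $1+s(1-x)\le x^{-s}$ for $0<x\le1$. So, by \eqref{eq:detC},
\[
\prod_{k\ne j}\det\big(I+s(I-C_{jk})\big)\le\prod_{k\ne j}(\det C_{jk})^{-s}=\delta_j^{-2s}\le e^{s\tau}.
\]
Theorem~\ref{thm:det}, with $s_j=s$ and $w_j=1/\Lambda$, gives $\|\sum_jP_j\|\le\Lambda$. The bounds now follow from Lemma~\ref{lem:transfer}. Their optimality follows from Theorem~\ref{thm:main} below.
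\end{proof}

We will use Sarason's theorem \cite{S} in the following form. If $B$ is a finite Blaschke product, $S_B$ is the compression of the shift to $H^2\ominus BH^2$, and $f\in H^\infty$, then there is $F\in f+BH^\infty$ with $\|F\|_\infty=\|f(S_B)\|$.

\begin{corollary}
\begin{enumerate}
\item Under the hypotheses of Theorem~\ref{thm:clusters}, every polynomial $f$ satisfies
\[
\|f(A)\|\le2M_*(\delta)\max\{|f(z)|:z\in W(A_1)\cup\dots\cup W(A_N)\}.
\]
\item Let $(\Theta_j)$ be a sequence of finite Blaschke products such that, for each $j$, the product of $\rho(z,z')$ over the zeros $z$ of $\Theta_j$ and $z'$ of the other $\Theta_k$, with multiplicity, is at least $\delta$. If $\|f_j\|_\infty\le1$ for all $j$, then there is $F\in H^\infty$ with $\|F\|_\infty\le M_*(\delta)$ and $F-f_j\in\Theta_jH^\infty$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply \eqref{eq:cc} to each $A_j$. For the second, let $B=\Theta_1\cdots\Theta_N$ and $A=S_B$, and choose a polynomial $f$ with $f-f_j\in\Theta_jH^\infty$ for $j\le N$. Then $\|f(A_j)\|=\|f_j(A_j)\|\le1$ by von Neumann's inequality. Apply Theorem~\ref{thm:clusters} and Sarason's theorem, and let $N\to\infty$ using normal families.
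\end{proof}

\begin{remark}\label{rem:compare}
The choice $t=1/\tau$ in \eqref{eq:Mstar} gives $e\delta^{-1}(1+\tau)$, which is the bound of \cite{WX}. Since $s<1/\tau$, the minimum is strictly smaller. To compare with Earl's bound, note that $M_*$ and $M$ both tend to $1$ as $\tau\to0$, and that
\[
\frac{d}{d\tau}\log M_*=\Big(\frac14+\frac1\tau\Big)^{1/2}<(1-e^{-\tau})^{-1/2}=\frac d{d\tau}\log M .
\]
\end{remark}

\section{Dependence on the Dimension}\label{sec:dimension}

We now return to distinct eigenvalues.

\begin{theorem}\label{thm:main}
For every $0<\delta<1$, there are $c,C>0$ such that, for all $n\ge2$,
\[
M_*(\delta)-\frac{C}{(\log n)^{4/3}}\le M_n(\delta)\le\sup_A\eta(A)\le M_*(\delta)-\frac{c}{(\log n)^{4/3}} .
\]
The supremum is over the $n\times n$ contractions with $n$ distinct eigenvalues in $\D$ and $\delta_{\sigma(A)}\ge\delta$.
\end{theorem}

The middle inequality is immediate. For the other two, let $Z=\{z_j\}\subset\D$ be a finite set with $\delta_Z\ge\delta$, and let $\Theta_j$ be the Blaschke factor at $z_j$. Then $K_j$ is spanned by the unit vector $g_j=(1-|z_j|^2)^{1/2}/(1-\overline{z_j}z)$, and $C_{jk}=1-\gamma_{jk}$, where
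\[
\gamma_{jk}=1-\rho(z_j,z_k)^2=\frac{(1-|z_j|^2)(1-|z_k|^2)}{|1-\overline{z_j}z_k|^2}.
\]
In particular, $\gamma_{jj}=1$. With $\delta_j=\prod_{k\ne j}\rho(z_j,z_k)$, we have
\begin{equation}\label{eq:rowsum}
\sum_{k\ne j}\Big(\gamma_{jk}+\frac{\gamma_{jk}^2}2\Big)\le\tau_j:=\log\delta_j^{-2}\le\tau .
\end{equation}
Define $\Gamma$ by $\Gamma_{jk}=\gamma_{jk}/\tau$ for $j\ne k$ and $\Gamma_{jj}=0$. This matrix is symmetric, with row sums at most $1$. The \emph{walk on $Z$} is the Markov chain $J_0,J_1,\dots$ that moves from $j$ to $k$ with probability $\Gamma_{jk}$ and is killed with the remaining probability $d_j=1-\sum_k\Gamma_{jk}$.

Both halves of the proof use the next estimate, which is proved in the appendix.

\begin{lemma}\label{lem:schur}
For $t>0$, the matrix obtained from $\Gamma$ by keeping only the entries with $\gamma_{jk}\le t$ has operator norm at most $Ct^{1/4}$.
\end{lemma}

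\subsection{The Upper Bound}\label{sec:upper}

Let $0<a\le1/4$. Call $j$ \emph{crowded} if $\gamma_{jk}\ge a^2$ for some $k\ne j$. Let $\chi_j=1$ if $j$ is crowded and $\chi_j=0$ otherwise. At a crowded point, the squares in \eqref{eq:rowsum} leave room of order $a^4$. We will show that, if $\log n$ is at most a small multiple of $a^{-3}$, the walk cannot survive for $a^{-2}$ steps while mostly avoiding such points.

\begin{lemma}\label{lem:short}
Let $\alpha>0$ and fix $j$. The sum of $\gamma_{jk}$ over all uncrowded $k\ne j$ with $\gamma_{jk}\ge e^{-\alpha/a}$ is at most $8\pi(a+2\alpha)$.
\end{lemma}

\begin{proof}
After an automorphism of $\D$, we may assume that $z_j=0$, so that $\gamma_{jk}=1-|z_k|^2$. Consider the uncrowded $k\neq j$ with $2^{-m-1}<\gamma_{jk}\le2^{-m}$. If there is only one, it contributes less than $a^2$. If $z_k,z_l$ are two of them and $\vartheta$ is the angle between them, then $\gamma_{kl}<a^2$ gives
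\[
2^{-m-1}/a<|1-\overline{z_k}z_l|\le2^{-m}+\vartheta .
\]
Thus $\vartheta>2^{-m-2}/a$, and there are at most $8\pi a2^m$ such points. In either case, they contribute at most $8\pi a$. At most $1+2\alpha/a$ values of $m$ occur.
\end{proof}

Now let $|Z|=n\ge2$, and set
\[
\alpha=10^{-4}\tau,\qquad a=\min\Big\{a_0,\Big(\frac{\alpha}{32\log n}\Big)^{1/3}\Big\},\qquad L=\lceil a^{-2}\rceil,
\]
where $a_0\le\min\{\alpha,1/4\}$ is a sufficiently small constant depending on $\delta$. Let $\widetilde\Gamma_{jk}=(1-\chi_j/L)\Gamma_{jk}$, and let $\mathbf 1$ be the vector of ones.

\begin{lemma}\label{lem:life}
Every entry of $\widetilde\Gamma^L\mathbf 1$ is at most $3/4$.
\end{lemma}

\begin{proof}
The $j$th entry is the expectation of $\prod_{m<L}(1-\chi_{J_m}/L)$ on the event that the walk from $j$ survives $L$ steps. Call a step from $k$ to $l$ \emph{long} if $\gamma_{kl}<e^{-\alpha/a}$, and \emph{short} otherwise. We distinguish three kinds of paths.

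First consider paths with at least $L/4$ long steps. Split $\Gamma$ into its long and short parts. The long part has norm at most $Ce^{-\alpha/(4a)}$ by Lemma~\ref{lem:schur}. The short part is symmetric with row sums at most $1$, so it has norm at most $1$. Expanding $\Gamma^L$ and using $\|\mathbf 1\|=\sqrt n$, we see that these paths have probability at most
\[
2^L\sqrt n\,\big(Ce^{-\alpha/(4a)}\big)^{L/4}\le\sqrt n\,e^{-\alpha L/(32a)}\le e^{-\alpha/(64a^3)}\le\frac1{100},
\]
provided that $a_0$ is small.

Next consider paths with at least $L/4$ short steps that end at uncrowded points. By Lemma~\ref{lem:short}, each step is of this type with conditional probability at most $24\pi\alpha/\tau<1/100$. By Markov's inequality, these paths have probability at most $4/100$.

On every other path, more than $L/2$ steps end at crowded points. Since $L\ge16$, the product is then at most $(1-1/L)^{L/2-1}<7/10$. Adding the three bounds gives $3/4$.
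\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $Z$ to be the complex conjugate of $\sigma(A)$. Let $\beta=c_0a^4$, where $c_0=\min\{\tau s^2/64,\ s/(8\tau)\}$, and define
\[
v=\beta\sum_{m\ge0}\widetilde\Gamma^m\mathbf 1 .
\]
By Lemma~\ref{lem:life}, $0\le v_j\le4L\beta\le8\beta a^{-2}$. Since $v-\widetilde\Gamma v=\beta\mathbf 1$, we have
\[
v_j-(\Gamma v)_j=\beta-\chi_j(\Gamma v)_j/L\ge\beta-4\beta\chi_j .
\]
The choice of $c_0$ gives $v_j^2/(2s^2)\le\tau\beta/2$ and $4\tau\beta\le sa^4/2$. So, with $\varepsilon=\tau\beta/2$,
\begin{equation}\label{eq:super}
\varepsilon+\tau(\Gamma v)_j-\frac s2a^4\chi_j\le\tau v_j-\frac{v_j^2}{2s^2}.
\end{equation}

We apply Theorem~\ref{thm:det} with $s_j=s+v_j$ and $w_j=e^\varepsilon/\Lambda$. By \eqref{eq:rowsum},
\[
\sum_{k\ne j}\log(1+s_k\gamma_{jk})\le s\sum_{k\ne j}\gamma_{jk}+\tau(\Gamma v)_j\le s\tau-\frac s2a^4\chi_j+\tau(\Gamma v)_j .
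\]
The function $\log(x/(1+x))$ has derivative $\tau$ at $s$, and its second derivative is at least $-1/s^2$ on $[s,\infty)$. Hence
\[
\log\frac{s_j}{1+s_j}\ge\log r+\tau v_j-\frac{v_j^2}{2s^2}.
\]
As $\log w_j=\varepsilon+\log r-s\tau$, inequality \eqref{eq:super} implies \eqref{eq:criterion}. Thus $\|\sum_jP_j\|\le\Lambda e^{-\varepsilon}$, and Lemma~\ref{lem:transfer} gives $\eta(A)\le M_*e^{-\varepsilon}$. Finally, $\varepsilon\ge c(\log n)^{-4/3}$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

The next theorem is a converse to the preceding argument. If all the $\gamma_{jk}$ are small and the walk is rarely killed, then $Z$ is nearly extremal.

\begin{theorem}\label{thm:converse}
There is $\kappa_0>0$, depending only on $\delta$, with the following property. Let $0<\kappa\le\kappa_0$ and $L=\lceil\kappa^{-1/2}\rceil$. Suppose that $\delta_Z\ge\delta$ and that
\begin{enumerate}
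\item $\sum_{k\ne j}\gamma_{jk}^2\le\kappa$ for all $j$;
\item for some starting point and each $1\le m\le L$, the walk is killed at step $m$ with probability at most $\kappa$.
\end{enumerate}
If $B$ is the Blaschke product with zero set $Z$, then there is a polynomial $f$ with $|f|=1$ on $Z$ and $\|f(S_B)\|\ge M_*e^{-C\kappa}$.
\end{theorem}

We need two lemmas. For a vector $w=(w_k)$ of nonnegative weights, let $Q(w)=I-\sum_kw_kP_k$. If $Q(w)>0$, define
\[
\Phi_j(w)=\big\langle(Q(w)+w_jP_j)^{-1}g_j,g_j\big\rangle .
\]
Then $\Phi_j(w)\ge1$, the function $\Phi_j$ is nondecreasing in each weight, and $w_j\Phi_j(w)<1$. Define $w^{[j]}$ by $w^{[j]}_k=(1-\gamma_{jk})w_k$, and let $\psi(q)=q/(1-q)$.

\begin{lemma}\label{lem:recursion}
If $Q(w)>0$, then
\[
\Phi_j(w)\ge\prod_{k\ne j}\Big(1+\gamma_{jk}\,\psi\big(w^{[j]}_k\Phi_k(w^{[j]})\big)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, $\Phi_j(w)=\det Q(w^{[j]})/\det(Q(w)+w_jP_j)$. Pass from the denominator to the numerator by changing one weight at a time. By \eqref{eq:ratio}, the change in $w_k$ multiplies the determinant by $1+\gamma_{jk}\psi(w_k\Phi_k(\widetilde w))$, where $w^{[j]}\le\widetilde w\le w$ entrywise. Now use monotonicity.
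\end{proof}

\begin{lemma}\label{lem:convex}
Let $1/M_*\le q<1$ and $\xi=\log(q/r)$. If $\nu\ge0$ and $0<\gamma\le1-\nu$, then
\[
\frac\tau\gamma\log\big(1+\gamma\psi(\nu q)\big)\ge\tau s+\xi+c\xi^2-C(1-\nu).
\]
\end{lemma}

\begin{proof}
The variable $\xi$ ranges over a bounded interval containing $0$. At $0$, the function $\tau\psi(re^\xi)$ has value $\tau s$ and derivative $\tau s(1+s)=1$. Its second derivative is at least $\tau/M_*$ on the interval. Hence $\tau\psi(q)\ge\tau s+\xi+c\xi^2$. The right side is bounded, so the same inequality holds for $\psi_0=\min\{\psi,C\}$ if $C$ is large. As $\psi_0$ is bounded and Lipschitz on $[0,1)$,
\[
\log\big(1+\gamma\psi(\nu q)\big)\ge\gamma\psi_0(\nu q)-C\gamma^2\ge\gamma\big(\psi_0(q)-C(1-\nu)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\varepsilon=C_1\kappa$ and $w_j=e^\varepsilon/(M_*\delta_j)$. The constant $C_1$ will be chosen large, and then $\kappa_0$ small; the other constants do not depend on $C_1$. We claim that $Q(w)>0$ is impossible. Suppose that it holds.

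Run the walk, and set $w^{(0)}=w$ and $w^{(m+1)}=(w^{(m)})^{[J_m]}$. While the walk is alive, put
\[
q_m=w_{J_m}\Phi_{J_m}(w^{(m)}),\qquad\xi_m=\log(q_m/r),\qquad\nu_m=\prod_{i<m}(1-\gamma_{J_iJ_m}).
\]
Once it has been killed, put $\xi_m=0$ and $\nu_m=1$. Since $w^{(m)}\le w$, we have $1/M_*\le q_m<1$, so $|\xi_m|\le C$. Also, $w^{(m)}_{J_m}=\nu_mw_{J_m}$ and $\gamma_{J_mJ_{m+1}}\le1-\nu_{m+1}$.

By \eqref{eq:notation} and \eqref{eq:rowsum},
\[
\log(w_j/r)=\varepsilon-s\tau-\tfrac12(\tau-\tau_j),\qquad0\le\tau-\tau_j\le\tau d_j .
\]
Apply Lemma~\ref{lem:recursion} to $w^{(m)}$, take logarithms, and estimate each term by Lemma~\ref{lem:convex}. The terms $\tau s$ add up to $\tau s(1-d_{J_m})$. So, if the walk is alive at time $m$,
\begin{equation}\label{eq:step}
\xi_m\ge\varepsilon-Cd_{J_m}+\E\big[\xi_{m+1}+c\xi_{m+1}^2-C(1-\nu_{m+1})\,\big|\,J_0,\dots,J_m\big].
\end{equation}

We next bound the loss $1-\nu_{m+1}$. By the first hypothesis and Lemma~\ref{lem:schur}, $\|\Gamma\|\le C\kappa^{1/8}\le1/2$. Hence, for $l\ge2$,
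\[
(\Gamma^l)_{jj}\le\|\Gamma\|^{l-2}\sum_k\Gamma_{jk}^2\le C2^{-l}\kappa,
\]
while $\Gamma_{jj}=0$. On the event of survival, $1-\nu_{m+1}\le\sum_{i\le m}\gamma_{J_iJ_{m+1}}$. Since the matrix $(\gamma_{jk})$ equals $I+\tau\Gamma$, it follows that
\[
\E[1-\nu_{m+1}]\le\sum_{l\ge1}\max_j\,(\Gamma^l+\tau\Gamma^{l+1})_{jj}\le C\kappa .
\]

For $m<L$, the walk is alive at time $m$ with probability at least $1-L\kappa\ge1/2$. The expectation of $d_{J_m}$ on this event is at most $\kappa$, by the second hypothesis. Let $x_m=\E\xi_m$. Taking expectations in \eqref{eq:step} and using $\E\xi_{m+1}^2\ge x_{m+1}^2$, we find, for $C_1$ large, that
\[
x_m\ge x_{m+1}+cx_{m+1}^2+\varepsilon/4\qquad(0\le m<L).
\]
At most $1+8\varepsilon^{-1/2}$ terms of such a sequence satisfy $|x_m|\le\sqrt\varepsilon$. For $i\ge0$, at most $2+C2^{-i}\varepsilon^{-1/2}$ terms satisfy $2^i\sqrt\varepsilon<|x_m|\le2^{i+1}\sqrt\varepsilon$. As $|x_m|\le C$ and $\varepsilon\le1/2$, only $O(\log(1/\varepsilon))$ values of $i$ occur. Thus $L\le C\varepsilon^{-1/2}=C(C_1\kappa)^{-1/2}$. This is false for large $C_1$, and the claim follows.

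Consequently, there is a unit vector $h\in H^2$ with $\sum_jw_j(1-|z_j|^2)|h(z_j)|^2\ge1$. Since $\delta_j=(1-|z_j|^2)|B'(z_j)|$, this says that
\[
\sum_j\frac{|h(z_j)|^2}{|B'(z_j)|}\ge M_*e^{-\varepsilon}.
\]
Choose $f$ with $|f(z_j)|=1$ and $f(z_j)h(z_j)^2/B'(z_j)\ge0$ for all $j$, and let $F$ be given by Sarason's theorem. By the residue theorem, the last sum equals
\[
\frac1{2\pi i}\int_{|z|=1}\frac{F(z)h(z)^2}{B(z)}\,dz,
\]
which is at most $\|F\|_\infty=\|f(S_B)\|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume that $n$ is large. Apply Theorem~\ref{thm:example} below with $a=(C/\log n)^{1/3}$ to obtain a set $Z$ with $|Z|\le n$ and $\delta_Z>\delta$. It satisfies the hypotheses of Theorem~\ref{thm:converse} with $\kappa=Ca^4$, where we take $C\ge1$. Add $n-|Z|$ further points, one at a time, so close to the circle that the separation constant stays above $\delta$. Let $A$ be the direct sum of $S_B$ and the diagonal matrix of the new points. We can change $f$ so that it vanishes at the new points and keeps its values on $Z$. Then \eqref{eq:Mn} gives $M_n(\delta)\ge M_*e^{-Ca^4}$.
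\end{proof}

\section{Examples of Nearly Extremal Spectra}\label{sec:examples}

It remains to construct the sets used in the last proof.

\begin{theorem}\label{thm:example}
For every sufficiently small $a>0$, there is a finite set $Z\subset\D$ with $\delta_Z>\delta$ such that
\begin{enumerate}
\item $\log|Z|\le Ca^{-3}$;
\item $\sum_{k\ne j}\gamma_{jk}^2\le Ca^4$ for all $j$;
\item for some starting point and each $1\le m\le\lceil a^{-2}\rceil$, the walk on $Z$ is killed at step $m$ with probability at most $Ca^4$.
\end{enumerate}
\end{theorem}

We repeat one pattern over a nested family of intervals. Nested families also appear in the sharpness argument of \cite{WX}. Here we must keep count of the points and control the sums $\sum_k\gamma_{jk}$ to within $O(a^4)$.

We work in the upper half-plane and write $p=x_p+iy_p$. There $1-\rho^2$ and harmonic measure are given by
\[
\gamma(p,q)=\frac{4y_py_q}{|p-\overline q|^2},\qquad\omega_p(E)=\frac1\pi\int_E\frac{y_p}{|p-x|^2}\,dx .
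\]
Both are invariant under real translations and dilations. We call $4\pi y_q$ the \emph{mass} of $q$. All statements below are for small $a$.

\subsection{A Periodic Pattern}

Let $b=256$, and let $h$ be the largest integer with $b^h\le a^{-1/10}$. For $0\le l\le h$, let $X_l$ be the set of $x\in b^{-l}\Z$ such that
\[
\operatorname{dist}(x,b^{d-l}\Z)\ge\tfrac12\,4^{-d}b^{d-l}\qquad(1\le d\le l).
\]
The $d$th condition excludes a proportion at most $4^{-d}+b^{-d}$ of $b^{-l}\Z$, so at least half of the points remain. Let $\mathcal P$ be the union of the \emph{layers} $X_l+iab^{-l}$.

The set $\mathcal P$ has period $1$, with at most $2a^{-1/10}$ points per period. Its points have distinct real parts in $b^{-h}\Z$ and heights in $[a^{11/10},a]$. Its mass $\mu$ per period lies between $2\pi a(h+1)$ and $4\pi a(h+1)$, so
\begin{equation}\label{eq:mu}
ca\log(1/a)\le\mu\le Ca\log(1/a).
\end{equation}

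\begin{lemma}\label{lem:pattern}
There is an absolute constant $C_0$ such that, for every $p\in\mathcal P$,
\[
V_p:=\sum_{q\in\mathcal P\setminus\{p\}}\gamma(p,q)\le C_0a^{9/5},\qquad\sum_{q\in\mathcal P\setminus\{p\}}\gamma(p,q)^2\le C_0a^4 .
\]
\end{lemma}

\begin{proof}
The first sum is at most $4a^2\sum_{k\ne0}(kb^{-h})^{-2}$, which gives the first bound. For the second, let $p$ be in layer $l-d$ and $q\ne p$ in layer $l$, where $d\ge0$. Put $x=b^{l-d}(x_q-x_p)$. Then
\[
x\in b^{-d}\Z,\qquad|x|\ge\tfrac12\,4^{-d},\qquad\gamma(p,q)\le4a^2b^{-d}x^{-2}.
\]
Fix either one of the two points and sum $\gamma(p,q)^2$ over the layer of the other. The result is at most an absolute constant times $a^4b^{-2d}\cdot b^d\cdot4^{3d}=a^44^{-d}$. Now sum over $d$.
\end{proof}

Set $\tau'=\tau-(C_0+1)a^4$ and $u=\tau'+a$. At smaller scales we will place mass with density close to $u$, except above a set $D$. The next lemma chooses $D$ so that all points of $\mathcal P$ have the same total interaction.

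\begin{lemma}\label{lem:gaps}
There is a set $D\subset\R$ of period $1$, consisting of $O(a^{-1/10})$ intervals of total length $\mu/u$ per period, such that
\begin{equation}\label{eq:balance}
V_p+u\,\omega_p(\R\setminus D)=\tau'\qquad\text{for all }p\in\mathcal P .
\end{equation}
\end{lemma}

\begin{proof}
Let $t=(t_p)_{p\in\mathcal P}$ be a periodic family of numbers in $[0,\sqrt a]$. Let $I_p$ be the interval with center $x_p$ and length $2t_py_p$. These intervals have total length at most $\sqrt a\,\mu/(2\pi)<\mu/u$ per period. Let $D(t)$ be their union, together with equal intervals centered at the points of $\frac12b^{-h}+\Z$ that bring the length per period up to $\mu/u$.

Since $\mu/u=o(b^{-h})$, all these intervals are disjoint, and $D(t)\setminus I_p$ lies at distance at least $b^{-h}/4$ from $x_p$. Therefore $\omega_p(D(t)\setminus I_p)\le Ca\mu b^{2h}=o(a)$. Equation \eqref{eq:balance} is equivalent to
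\[
\frac2\pi\arctan t_p=\frac{a+V_p}u-\omega_p\big(D(t)\setminus I_p\big).
\]
The right side is continuous in $t$ and equals $(1+o(1))a/u$, uniformly in $p$ and $t$. Solving for the $t_p$ on the left thus defines a continuous map of the finite-dimensional cube of families $t$ into itself. By Brouwer's theorem, it has a fixed point.
\end{proof}

\subsection{Iterating the Pattern}

Let $R=\lceil a^{-100}\rceil$ and $L=\lceil a^{-2}\rceil$. The \emph{cell} of generation $0$ is $[0,R)$. It carries the points of $\mathcal P$ with real part in $[0,R)$. Its \emph{children} are the intervals $[k/R,(k+1)/R)\subset[0,R)$, $k\in\Z$, that do not meet $D$. Each child is the image of $[0,R)$ under a map $z\mapsto R^{-2}z+k/R$. We use this map to give the child its own points and children, and continue in the same way. Let $Z$ be the set of points of generations $0,\dots,H$, where
\[
H=\lceil C_2L/\mu\rceil
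\]
and $C_2$ will be chosen below. No other constant in the estimates for $\gamma$ depends on $C_2$.

The children of a cell fill a proportion $\theta$ of it, where
\[
1-\frac\mu u-\frac{Ca^{-1/10}}R\le\theta\le1-\frac\mu u .
\]
Above a cell $I$, the points that are $i$ generations later than $I$ have total mass $\mu\theta^i|I|$, as long as that generation is present. Moreover,
\begin{equation}\label{eq:density}
u-O(a^{10})\le\sum_{i\ge0}\mu\theta^i\le u .
\end{equation}

Given $p\in Z$, we dilate and translate so that its cell becomes $[0,R)$ and $p\in\mathcal P$. In these coordinates, all points of the same generation belong to $\mathcal P$, and all cells of the next generation avoid $D$. The \emph{margin} of $p$ is $\min\{x_p,R-x_p\}$.

\begin{lemma}\label{lem:sums}
Let $p\in Z$ have generation $g$. Then
\[
\sum_{q\in Z\setminus\{p\}}\gamma(p,q)\le\tau'+O(a^{10}).
\]
If $p$ has margin at least $\sqrt R$ and $g\le H/2$, then this sum is at least $\tau'-O(a^{10}+\theta^{H/2})$.
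\end{lemma}

\begin{proof}
We use the coordinates just described and split the sum into three parts.

\emph{Earlier generations.} The points of generation $g-i$ lie in a translate of $R^{2i}\mathcal P$. This set consists of at most $2a^{-1/10}$ progressions $q+R^{2i}\Z$ with $y_q\le R^{2i}$. Each progression contributes at most $Cy_p/y_q\le Ca^{-1/10}R^{-2i}$. So all earlier generations together contribute $O(a^{10})$.

\emph{The same generation.} These points contribute at most $V_p$. The points of $\mathcal P$ with $|x_q-x_p|\ge\sqrt R$ contribute $O(R^{-1/2})$. So the contribution is $V_p-O(a^{10})$ if the margin is at least $\sqrt R$.

\emph{Later generations.} Each such point $q$ lies above a cell $I$ of generation $g+1$, and $y_q\le|I|=1/R$. Since $y_p\ge a^{11/10}$, we have $|p-\overline q|=(1+O(a^{10}))|p-x|$ for all $x\in I$. Hence
\begin{equation}\label{eq:later}
\gamma(p,q)=\big(1+O(a^{10})\big)\,4\pi y_q\,\frac{\omega_p(I)}{|I|}.
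\end{equation}
By \eqref{eq:density}, these points contribute at most $u\,\omega_p(\R\setminus D)+O(a^{10})$.

Now suppose that the margin is at least $\sqrt R$ and $g\le H/2$. The children of $[0,R)$ cover $[0,R)\setminus D$ up to a set of measure $O(a^{-1/10}/R)$ per period. That set and $\R\setminus[0,R)$ both have harmonic measure $O(a^{10})$ at $p$. The mass above each child $I$ is $(u-O(a^{10}+\theta^{H/2}))|I|$. So the later generations contribute at least $u\,\omega_p(\R\setminus D)-O(a^{10}+\theta^{H/2})$.

Both assertions now follow from \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
There are at most $R^{2g}$ cells of generation $g$, each carrying at most $R^2$ points. By \eqref{eq:mu},
\[
\log|Z|\le CH\log R\le\frac{CL\log(1/a)}\mu\le Ca^{-3}.
\]

If $p$ and $q$ belong to different generations, then $\gamma(p,q)\le4a^{-1/10}R^{-2}$. Together with Lemmas~\ref{lem:pattern} and~\ref{lem:sums}, this gives
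\[
\sum_{q\ne p}\gamma(p,q)^2\le C_0a^4+O(a^{10}),
\]
which is the second assertion. As $-\log(1-\gamma)\le\gamma+\gamma^2$ for $0\le\gamma\le1/2$, we also get
\[
-\sum_{q\ne p}\log\big(1-\gamma(p,q)\big)\le\tau'+C_0a^4+O(a^{10})<\tau .
\]
Thus $\delta_Z>\delta$.

Start the walk at a point of generation $0$ with margin at least $(L+1)\sqrt R$. Call a step \emph{irregular} if it does one of the following:
\begin{itemize}
\item it goes to an earlier generation;
\item it stays in the same generation and moves horizontally by at least $\sqrt R$, in the coordinates of its starting point;
\item it goes to a point of a later generation with margin less than $(L+1)\sqrt R$.
\end{itemize}
From any point, the first two types have probability $O(a^{10})$, by the proof of Lemma~\ref{lem:sums}. So does the third, by \eqref{eq:later}, because points with such margins carry a proportion $O(L/\sqrt R)$ of the mass of each cell. Hence, with probability $1-O(La^{10})$, none of the first $L$ steps is irregular. In that case, every point visited up to time $L$ has margin at least $\sqrt R$.

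By \eqref{eq:later} again, a step raises the generation by exactly $i+1$ with probability at most $C\mu\theta^i\le C\mu e^{-i\mu/u}$. If $\Delta$ denotes the change of generation in one step, taken to be $0$ if the walk is killed, then the conditional expectation of $\exp(\mu\Delta/(2u))$ is at most $C$. So, for $m\le L$, the probability that $J_m$ has generation greater than $H/2$ is at most $C^Le^{-\mu H/(4u)}$. Choose $C_2$ so that this is at most $e^{-L}$. Then also $\theta^{H/2}\le e^{-\mu H/(2u)}\le e^{-L}$.

By Lemma~\ref{lem:sums}, at a point with margin at least $\sqrt R$ and generation at most $H/2$, the killing probability is at most $1-\tau'/\tau+O(a^{10})\le Ca^4$. So, for each $m\le L$, the walk is killed at step $m$ with probability at most
\[
Ca^4+O(La^{10})+e^{-L}\le Ca^4 .
\]
Mapping the half-plane conformally onto $\D$ completes the proof.
\end{proof}

\section{Appendix}

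Here we supply the Schur test used in Section~\ref{sec:dimension}.

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
The retained entries are at most $\tau^{-1}t^{1/4}\gamma_{jk}^{3/4}$. Put $y_j=1-|z_j|^2$. By Schur's test, it suffices to show that
\[
\sum_k\gamma_{jk}^{3/4}y_k^{1/2}\le Cy_j^{1/2}.
\]
Consider the points with $2^{-m-1}<y_k\le2^{-m}$. Distinct points of $Z$ are at pseudohyperbolic distance at least $\delta$, so at most $C$ of these points have argument in a given interval of length $2^{-m}$. If $\vartheta$ is the angle between $z_j$ and $z_k$, then $|1-\overline{z_j}z_k|\ge c(y_j+y_k+\vartheta)$. Summing over these points gives
\[
\sum_k|1-\overline{z_j}z_k|^{-3/2}\le C\sum_{i\ge1}(y_j+i2^{-m})^{-3/2}\le C2^m(y_j+2^{-m})^{-1/2}.
\]
Therefore, summing over all of $Z$,
\[
\sum_k\gamma_{jk}^{3/4}y_k^{1/2}\le Cy_j^{3/4}\sum_{m\ge0}2^{-m/4}(y_j+2^{-m})^{-1/2}\le Cy_j^{1/2}.
\]
The last step follows by splitting the sum where $2^{-m}$ crosses $y_j$.
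\end{proof}

\begin{thebibliography}{99}

\bibitem{B} K. Bickel, P. Gorkin, A. Greenbaum, T. Ransford, F. Schwenninger and E. Wegert, \emph{Crouzeix's conjecture and related problems}, Comput. Methods Funct. Theory 20 (2020), 701--728.

\bibitem{dB} N. G. de Bruijn, \emph{Carleman's inequality for finite series}, Indag. Math. 25 (1963), 505--514.

\bibitem{D} A. Dayan, \emph{Interpolating matrices}, Integral Equations Operator Theory 92 (2020), no. 49.

\bibitem{E} J. P. Earl, \emph{On the interpolation of bounded sequences by bounded functions}, J. London Math. Soc. (2) 2 (1970), 544--548.

\bibitem{K} P. Koosis, \emph{Introduction to $H_p$ Spaces}, second edition, with two appendices by V. P. Havin, Cambridge University Press, 1998.

\bibitem{LS} E. Lorist and F. L. Schwenninger, \emph{A solution to Crouzeix's conjecture}, arXiv:2608.03841.

\bibitem{NOS} A. Nicolau, J. Ortega-Cerd\`a and K. Seip, \emph{The constant of interpolation}, Pacific J. Math. 213 (2004), 389--398.

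\bibitem{N} N. K. Nikolski, \emph{Treatise on the Shift Operator}, Springer, 1986.

\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick, \emph{Carleson potentials and the reproducing kernel thesis for embedding theorems}, arXiv:math/0701851.

\bibitem{S} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.

\bibitem{VR} S. A. Vinogradov and S. E. Rukshin, \emph{On free interpolation of germs of analytic functions in Hardy spaces}, Zap. Nauchn. Sem. LOMI 107 (1982), 36--45.

\bibitem{WX} H. Wulan and W. Xu, \emph{Sharp constants in the Carleson embedding theorem and the optimal bound $e$ in Uchiyama's lemma}, arXiv:2612.44361.

\end{thebibliography}

\end{document}
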